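# GLOBAL CONVERGENCE TO EQUILIBRIUM OF THE MEAN FIELD MODEL OF TCP CONNECTIONS THROUGH A BUFFER IMPLEMENTING RED

Claude

*Autonomous unpublished manuscript*

McDonald and Reynier [*Ann. Appl. Probab.* **16** (2006) 244–294] showed that, over bounded time intervals, many TCP connections sharing a RED buffer are described by a deterministic queue coupled with a distribution of window sizes. Whether RED does its job depends on the long-time behavior of this limit. We prove that every solution of their equations, with all delays and boundaries retained, converges to a single equilibrium when RED is suitably scaled. A bounded number of packets of buffer per connection suffices, however large the bandwidth-delay product.

The key is a transport inequality which makes the quadratic Wasserstein distance to equilibrium a Lyapunov function, whatever the strength of the feedback. For networks of arbitrary topology without delay, the same inequality gives exponential convergence to the utility-maximizing allocation, and an estimate for $N$ connections which is uniform in time.

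**1. Introduction.** Suppose a large number $N$ of long file transfers share a router which serves $NL$ packets per second. Each source adds one packet to its window per round trip and halves the window after a loss. A proportion $\kappa_c>0$ of the sources have propagation delay $T_c>0$, for $c=1,\dots,d$.

When the queue holds $Q$ packets per connection, RED drops an arriving packet with probability $F(Q)$. Here $F$ vanishes up to $q_{\min}$ and then increases linearly to $p_{\max}$ at $q_{\max}$, where the buffer overflows. The operator would like the queue to settle strictly between these thresholds.

Baccelli, McDonald and Reynier [2] proposed a mean-field description of this system. McDonald and Reynier [12] proved that, as $N\to\infty$, the queue and the window histograms converge to deterministic limits $Q(t)$ and $M_c(t)$. They also pointed out that badly tuned RED oscillates. We show that well tuned RED brings their limit to rest from every initial state.

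THEOREM 1. *Fix $(\kappa_c,T_c)_{c\le d}$, $\theta\in[0,1)$ and $H>2\sum_c\kappa_c/T_c^2$. There are constants $b_0<\infty$ and $\beta_0>0$ with the following property. If*

$$b_0\le q_{\max}\le\beta_0L,\qquad q_{\min}=\theta q_{\max},\qquad p_{\max}=H/L^2,$$

*then the mean-field system* (2.1)–(2.3) *has an equilibrium with queue $Q_e\in(q_{\min},q_{\max})$ and window distribution $M_e$, and every solution satisfying Assumption 1 of Section 2 converges to it:*

$$Q(t)\to Q_e,\qquad \|M_c(t)-M_e\|_{TV}\to0\quad(c=1,\dots,d)\qquad\text{as }t\to\infty.$$

*Moreover, as $q_{\max}\to\infty$ and $q_{\max}/L\to0$,*

$$L^2F(Q_e)\to p_*:=\alpha^2\Big(\sum_c\kappa_c/T_c\Big)^2,$$

*where $\alpha\approx1.31$ is the constant defined in Section 2.2.*

In particular, after a finite time the link is never idle and the buffer never overflows. The interaction is not weak. A relative change in the mean window produces a relative change in the loss probability which is larger by a factor of order $L/q_{\max}$, and this factor may be arbitrarily large.

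Most stability results for congestion control replace the window distribution by one number per class. This is so for the linear analyses of RED in [8, 11] and for the global results in [9, 14, 17]. The true mean window does not satisfy a closed equation, since each moment is driven by the next. For a variant of the mean-field model, Reynier [15] used an approximate closure and a linearization to obtain the local criterion $F'(Q_e)<F(Q_e)$. Since $F'(Q_e)/F(Q_e)=1/(Q_e-q_{\min})$, our condition $q_{\max}\ge b_0$ is of the same order.

Graham and Robert [6] constructed the mean-field limit for networks without delay and identified its invariant laws. Graham, Robert and Verloop [7] expected a unique stable equilibrium, and proved uniqueness for several topologies. Monmarché [13] proved convergence to equilibrium for a mean-field TCP process in a perturbative regime. Theorem 3 below gives convergence for every topology with additive losses, with no smallness condition. For an isolated connection, exponential convergence in Wasserstein distance, up to a multiplicative constant, is due to Bardet, Christen, Guillin, Malrieu and Zitt [3]. Our argument needs that constant to be exactly one, which their coupling does not give.

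The constants $b_0$ and $\beta_0$ come from a compactness argument and are not explicit. Theorem 1 concerns the limit $N=\infty$ and gives no rate. We obtain rates, and estimates uniform in $N$, only for the model without delay.

Section 2 describes the models and states the transport inequality, which is proved in Section 3. Section 4 treats networks. Section 5 studies a delayed window under a nearly constant loss probability, and Section 6 proves Theorem 1.

The idea is as follows. Let $V$ be half the squared Wasserstein distance from the window distribution to equilibrium. Additive increase is a translation, so it changes $V$ at the rate $m-m_*$, the excess of the mean window. If $V$ decreases at the equilibrium loss rate $p_*$, then at any other loss rate $p$,

$$\dot V\le-(p-p_*)(m-m_*)/p_*.$$

The right-hand side is nonpositive whenever losses increase with the load. This is the passivity property which Wen and Arcak [17] used for deterministic sources. The dissipation of the Wasserstein distance to equilibrium was studied for diffusions by Bolley, Gentil and Guillin [4]. Here we establish it by writing the equilibrium as a mixture of uniform laws on intervals $[t/2,t]$, and proving a scale-invariant inequality on each interval.

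**2. The mean-field systems and the transport inequality.** Throughout, $C$ and $\gamma$ denote positive constants which may change from line to line.

2.1. *The delayed system.* For a function $X$ of time, write $\hat X_c(t)=X(t-R_c(t))$. The limit in [12] consists of deterministic functions $Q,K,R_c$ and a typical window $W_c$ for each class, with law $M_c(t)$, such that

$$dW_c=\frac{dt}{R_c}-\frac{W_c(t^-)}2\,dN_c,\qquad N_c\text{ has intensity }\frac{\hat W_c\hat K_c}{\hat R_c},\tag{2.1}$$

$$R_c=T_c+\hat Q_c/L,\tag{2.2}$$

$$\dot Q=(1-K)\bar S-L,\qquad \bar S=\sum_c\kappa_cEW_c/R_c.\tag{2.3}$$

When $Q=0$, the expression for $\dot Q$ is replaced by its positive part. The loss probability is $K=F(Q)$ if $Q<q_{\max}$, and $K=\max\{p_{\max},1-L/\bar S\}$ if $Q=q_{\max}$.

ASSUMPTION 1. Before time zero, $0\le Q\le q_{\max}$, $0\le K\le1$ and $T_c\le R_c\le T_c+q_{\max}/L$. The initial window paths are nonnegative, and their suprema have finite moments of all orders.

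The solutions constructed in [12] satisfy this assumption.

2.2. *An isolated connection.* Consider a window which grows at unit speed and is halved at rate $w$. By [5] (see also [3]), its invariant law has a positive continuous density $\pi$ on $(0,\infty)$ with a Gaussian tail. The stationary equation is $\pi'(z)=4z\pi(2z)-z\pi(z)$. Hence

$$\pi(z)=\int_z^{2z}t\pi(t)\,dt,\qquad e^{z^2/2}\pi(z)\text{ is nondecreasing}.\tag{2.4}$$

If $Y$ has law $\pi$, then $EY^2=2$. We put $\alpha=EY<\sqrt2$. When the halving rate is $pw$, the invariant law $\pi_p$ is that of $Y/\sqrt p$. Let $\Pi_p$ be its distribution function.

2.3. *Summary of the further results.* Let $\mathcal W$ be the quadratic Wasserstein distance. For a probability $\mu$ on $[0,\infty)$ with mean $m(\mu)$, define

$$\varphi(x)=\int_0^x\big(z-\Pi_p^{-1}(\mu[0,z])\big)dz,\qquad B_p(\mu)=\int x\big(\varphi(x/2)-\varphi(x)\big)\mu(dx).\tag{2.5}$$

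THEOREM 2. *There is a universal $\lambda>0$ such that, for all $p>0$ and all $\mu$ with a finite third moment,*

$$m(\mu)-m(\pi_p)+pB_p(\mu)\le-\lambda\sqrt p\;\mathcal W^2(\mu,\pi_p).$$

By Lemma 2 below, the left-hand side is the derivative of $\frac12\mathcal W^2(\cdot,\pi_p)$ for an isolated connection.

Now consider the network model of [6, 7], with halving and additive losses. Class $c$ uses link $j$ with weight $A_{jc}\ge0$. Given the vector $m$ of class means, the link loads and the loss rates are

$$u_j(m)=\sum_cA_{jc}\kappa_cm_c,\qquad p_c(m)=\delta_c+\sum_jA_{jc}F_j(u_j(m)),$$

where $\delta_c>0$ and the $F_j$ are nonnegative, nondecreasing and Lipschitz. A class $c$ connection in state $w$ grows at speed $a_c>0$ and is halved at rate $p_c(m)w$.

With $N$ connections, $\kappa_cN$ of them in class $c$, the $m_c$ are the means of the empirical measures $\mu_c(t)$. In the mean-field system, $\mu_c(t)$ is the law of a typical connection. As in [9], let $m^*$ be the unique maximizer of the strictly concave function

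$$-\sum_c\kappa_c\Big(\frac{\alpha^2a_c}{m_c}+\delta_cm_c\Big)-\sum_j\int_0^{u_j(m)}F_j(v)\,dv.$$

Put $p_c^*=p_c(m^*)$ and $\mathcal E(t)=\sum_c\kappa_c\mathcal W^2(\mu_c(t),\pi_{p_c^*/a_c})$.

THEOREM 3. *For every such network there are $C,\gamma>0$, independent of $N$ and of the initial state, such that*

$$E\mathcal E(t)\le Ce^{-\gamma t}E\mathcal E(0)+C\,\frac{(1+\log N)^{3/2}}N,\qquad t\ge0.$$

*For the mean-field system with finite initial third moments, $\mathcal E(t)\le Ce^{-\gamma t}\mathcal E(0)$.*

Thus, in these networks, the limits $N\to\infty$ and $t\to\infty$ can be taken in either order or together.

**3. Proof of the transport inequality.** By scaling we take $p=1$.

3.1. *Reduction to an interval.* Let $S:(0,\infty)\to[0,\infty)$ be nondecreasing, with $S(Y)$ of law $\mu$. We write $x=S(y)$ and $D(y)=x-y$, so that $\mathcal W^2(\mu,\pi)=ED(Y)^2$. Then

$$\varphi(v)=\frac{v^2}2-\int_0^\infty(v-S(z))^+dz.$$

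Put $\psi(a)=-\int_0^aD$. A direct calculation gives

$$G(a,v):=\frac{(v-a)^2}2-\psi(a)-\varphi(v)=\int_0^a(S(z)-v)^+dz+\int_a^\infty(v-S(z))^+dz.\tag{3.1}$$

In particular, $G\ge0$ and $G(y,x)=0$. By (2.4), for $\pi$-integrable $g$,

$$Eg(Y)=\int_0^\infty t\pi(t)\int_{t/2}^tg(y)\,dy\,dt.\tag{3.2}$$

Taking $g=D$ gives $m(\mu)-\alpha=E[Y(\psi(Y/2)-\psi(Y))]$. We must therefore show $Eh(Y)\ge\lambda ED(Y)^2$, where

$$h(y)=x\big(\varphi(x)-\varphi(x/2)\big)+y\big(\psi(y)-\psi(y/2)\big).$$

Monotonicity of $S$ gives

$$|\varphi(x)-\varphi(x/2)|\le x(x+y),\tag{3.3}$$

and similarly for $\psi$, so $h$ is integrable. In view of (3.2), we study the integral of $h$ over one interval.

LEMMA 1. *Let $k(z)=\operatorname{dist}(z,\{1/4,1/2\})$. There is a universal $\gamma>0$ such that, for every nondecreasing $S\ge0$,*

$$I:=\int_{1/2}^1h(y)\,dy\ge\gamma\int_{1/4}^1k(z)D(z)^2dz.$$

3.2. *Proof of Lemma 1.* Integrals without limits are over $y\in[1/2,1]$. Adding opposite constants to $\varphi$ and $\psi$ changes neither $h$ nor $G$, so assume $\psi(1/2)=0$. Put

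$$U(y)=\int_{1/2}^yD,\quad u=U(1),\quad X=\int xD^2,\quad P=\int D^+,\quad\Lambda=\log2,\quad\Theta=X+\tfrac34u^2.$$

Since $x\ge y$ where $D\ge0$, the Cauchy–Schwarz inequality gives

$$U^+(y)^2\le X\log(2y),\qquad P^2\le\Lambda X.\tag{3.4}$$

We have $\psi(y)=-U(y)$ and $\varphi(x)=D(y)^2/2+U(y)$. Hence

$$\int[x\varphi(x)+y\psi(y)]=X/2+u^2/2.$$

*Matching the jumps.* We match the two jump measures $x\,dy$ and $y\,dy$ in increasing order. Define

$$\sigma(y)^2=\min\Big\{1,\ \tfrac14+2\int_{1/2}^yS\Big\}=\min\{1,\ y^2+2U(y)\}.$$

Then $\sigma$ is nondecreasing with values in $[1/2,1]$, and $x\,dy=\sigma\,d\sigma$ on $\{\sigma<1\}$. The set $\{\sigma=1\}$ has mass $u^+$ under $x\,dy$. Since $\psi(1/2)=0$,

$$\int y\psi(y/2)=\int x\psi(\sigma/2)+J,\qquad J:=\int_{\sigma(1)}^1s\psi(s/2)\,ds.$$

Applying (3.1) at $(\sigma/2,x/2)$, we obtain the identity

$$I=\frac X2+\frac{u^2}2-J-\frac18\int x(x-\sigma)^2+\Gamma,\qquad\Gamma:=\int xG(\sigma/2,x/2)\ge0.\tag{3.5}$$

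*Estimate for $J$.* This term vanishes unless $u<0$. In that case $\int x\le3/8$, so $S\le3/4$ on $(0,1/2]$. For $1/2\le s\le1$, it follows that

$$\psi(s/2)=\int_{s/2}^{1/2}D\le\frac{(1-s)(2-s)}8\le\frac{1-s^2}8.$$

As $1-\sigma(1)^2=2|u|$, we get $J\le u^2/8$.

*Estimate for $\eta:=\sigma-y$.* On $\{\sigma<1\}$ we have $\eta=2U/(\sigma+y)$, so

$$x\eta^2dy=\frac{4\sigma U^2}{(\sigma+y)^2}\,d\sigma.$$

Where $U\ge0$, the fraction is at most $U^2/y\le X\log(2y)/y\le\Lambda X/\sigma$. Where $U<0$, we have $y>\sigma$ and $|U|\le P+u^-$, so it is at most $(\sqrt{\Lambda X}+u^-)^2/\sigma$.

On $\{\sigma=1\}$ we have $\eta=1-y\le1/2$ and $1-y^2\le2P$. Hence $\eta\le4P/3$ and $\eta^2\le2P/3\le\Lambda\sqrt{\Lambda X}$ there. Altogether,

$$\int x\eta^2\le\Lambda(\sqrt{\Lambda X}+u^-)^2+\Lambda\sqrt{\Lambda X}\,u^+\le\Lambda(\sqrt{\Lambda X}+|u|)^2.$$

Since $x-\sigma=D-\eta$, the Minkowski and Cauchy–Schwarz inequalities give

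$$\int x(x-\sigma)^2\le\big((1+\Lambda)\sqrt X+\sqrt\Lambda\,|u|\big)^2\le\big((1+\Lambda)^2+\tfrac43\Lambda\big)\Theta\le3.8\,\Theta.\tag{3.6}$$

Substituting in (3.5), we find

$$I\ge\Theta/40+\Gamma.$$

It remains to bound $\int_{1/4}^1kD^2$ by $C(\Theta+\Gamma)$.

*The interval $[1/2,1]$.* Where $x\ge1/4$, we have $D^2\le4xD^2$. The set where $x<1/4$ is an initial interval, of length $l$ say, on which $-1\le D\le-1/4$. It contributes at most $l^2/2$, and $l/4\le\int D^-=P-u\le C\sqrt\Theta$.

*The interval $[1/4,1/2]$.* Here $S\le2\int x=3/4+2u$. This settles the case $\Theta\ge1$, and otherwise gives $|D|\le4$. Add (3.1) to the identity

$$\frac{(v-a)^2}2=\int_{-\infty}^a(v+z-2a)^+dz+\int_a^\infty(2a-z-v)^+dz.$$

By subadditivity of the positive part,

$$G(a,v)+\frac{(v-a)^2}2\ge M(a):=\int_0^a(S(z)+z-2a)^+dz+\int_a^\infty(2a-z-S(z))^+dz.$$

Take $a=\sigma/2$ and $v=x/2$, and note that $x\,dy\ge da$. With $a_1=\sigma(1)/2$, (3.6) gives

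$$\int_{1/4}^{a_1}M(a)\,da\le\Gamma+\Theta/2.$$

Exchange the order of integration on the left. If $z\in[1/4,a_1]$ and $k_1(z)=\operatorname{dist}(z,\{1/4,a_1\})$, the integral over $a$ is at least

$$\int_0^{k_1(z)}(|D(z)|-2s)^+ds\ge\frac{|D|}2\min\Big\{\frac{|D|}4,k_1\Big\}\ge\frac{k_1D^2}8.$$

Finally, $\ell:=1/2-a_1\le|u|$. For $z\le1/2-2\ell$ we have $k\le2k_1$, and the remaining $z$ contribute at most $32\ell^2$. Thus $\int_{1/4}^{1/2}kD^2\le16\Gamma+8\Theta+32u^2$. $\square$

3.3. *Proof of Theorem 2.* Apply Lemma 1 to $y\mapsto S(ty)/t$ and use (3.2). This gives $Eh(Y)\ge\gamma\int_0^\infty D^2\varpi\,dz$, where

$$\varpi(z)=\int_z^{4z}t\pi(t)\operatorname{dist}(z,\{t/4,t/2\})\,dt.$$

We check that $\varpi\ge\gamma\pi$. For $z\ge1$, keep only $t\in[z,z+1/(2z)]$. There $\pi(t)\ge\pi(z)/e$ by (2.4), and the distance is at least $z/4$.

For $z\le1$, keep only $t\in[3z,4z]$, where the distance is $(4z-t)/4$. Substitute $t=(s+8z)/3$ with $s\in[z,4z]$. Then $s\le t\le4$, so $t\pi(t)\ge e^{-8}s\pi(s)$. Using (2.4) twice more,

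$$C\varpi(z)\ge\int_z^{4z}s\pi(s)(4z-s)\,ds\ge\int_{2z}^{4z}\!\int_{v/2}^vs\pi(s)\,ds\,dv=2\int_z^{2z}\pi\ge\frac{\pi(z)}z.\qquad\square$$

**4. Networks without delay.** We use the following representation. Put $g(r)=\int_r^1\Pi_p^{-1}$. Since the monotone coupling is optimal,

$$V(\mu):=\tfrac12\mathcal W^2(\mu,\pi_p)=\tfrac12\int x^2\mu(dx)+\frac1p-\int_0^\infty g(\mu[0,z])\,dz.\tag{4.1}$$

Formulas like the next one are proved for Markov processes in [1]. We need a version for general intensities.

LEMMA 2. *Let $w(t)\ge0$ grow at a bounded deterministic speed $a(t)\ge0$ and be halved with stochastic intensity $\rho(t)$. Suppose $Ew(0)^2$ and $E\int_0^t\rho$ are finite for all $t$. Let $\mu_t$ be the law of $w(t)$, and let $\varphi_t$ be given by* (2.5). *Then $V(\mu_t)$ is absolutely continuous and*

$$\frac d{dt}V(\mu_t)=a\big(m(\mu_t)-m(\pi_p)\big)+E\big[\rho\,(\varphi_t(w/2)-\varphi_t(w))\big].$$

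PROOF. The first term of (4.1) has derivative $a\,m(\mu_t)-\frac38E[\rho w^2]$. Put $A(t)=\int_0^ta$ and $r_t(z)=P(w(t)\le z+A(t))$. The last integral in (4.1) equals

$$m(\pi_p)A(t)+\int_{\mathbb R}\big(g(r_t(z))-g(0)\mathbf 1_{z<0}\big)dz.$$

For fixed $z$, $r_t(z)$ is nondecreasing and absolutely continuous in $t$, with derivative $E[\rho\,\mathbf 1\{w/2\le z+A<w\}]$. By the chain rule and Tonelli's theorem, the last display has derivative

$$a\,m(\pi_p)-E\Big[\rho\int_{w/2}^w\Pi_p^{-1}(\mu_t[0,z])\,dz\Big].$$

Subtracting gives the result. $\square$

LEMMA 3. *Take $p=1$. Let $\mu$ be the empirical measure of $0\le x_1\le\dots\le x_N$, and let $\mu^i$ be obtained by halving $x_i$. Then*

$$\sum_ix_i\big(V(\mu^i)-V(\mu)\big)\le-(m(\mu)-\alpha)-\lambda V(\mu)+C\frac{(1+\log N)^{3/2}}N.$$

PROOF. By (4.1),

$$N\big(V(\mu^i)-V(\mu)\big)=-\tfrac38x_i^2+\int_{x_i/2}^{x_i}\chi(z)\,dz,\qquad\chi(z)=N\int_{\mu[0,z]}^{\mu[0,z]+1/N}\Pi_1^{-1}.$$

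Let $\mu'$ be obtained from $\mu$ by moving $x_N$ to $0$. For $z<x_N$ we have $\chi(z)\le\Pi_1^{-1}(\mu'[0,z])$. We also have $\chi(z)\le y_N:=C\sqrt{1+\log N}$, because $\pi$ has a Gaussian tail. Using the first bound for $i<N$ and the second for $i=N$, the sum is at most

$$B_1(\mu')+N^{-1}\big(\tfrac12y_Nx_N^2-\tfrac38x_N^3\big).$$

Apply Theorem 2 to $\mu'$, noting that $m(\mu')=m(\mu)-x_N/N$ and $\mathcal W^2(\mu',\pi)\ge V(\mu)-x_N^2/N$. The total error is

$$N^{-1}\big(x_N+(\lambda+y_N/2)x_N^2-\tfrac38x_N^3\big)\le C(1+y_N)^3/N.\qquad\square$$

PROOF OF THEOREM 3. The first-order condition for $m^*$ says that $m_c^*$ is the mean of $\pi_{p_c^*/a_c}$. Also $\delta_c\le p_c^*\le C$. Let

$$V_c=\tfrac12\mathcal W^2(\mu_c,\pi_{p_c^*/a_c}),\qquad\mathcal V=\sum_c\kappa_c\frac{p_c^*}{a_c}V_c,$$

so that $\mathcal V$ is comparable to $\mathcal E$. Let $\mathcal L$ be the generator of the $N$-connection system and put $e_N=(1+\log N)^{3/2}/N$. Lemma 3, after scaling, gives

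$$\mathcal LV_c\le a_c\Big(1-\frac{p_c(m)}{p_c^*}\Big)(m_c-m_c^*)+p_c(m)\Big(-\gamma V_c+\frac{Ce_N}{\kappa_c}\Big).$$

In $\mathcal{LV}$, the first terms add up to

$$-\sum_j\big(F_j(u_j(m))-F_j(u_j(m^*))\big)\big(u_j(m)-u_j(m^*)\big)\le0.$$

Since $\delta_c\le p_c(m)\le C(1+\sqrt{\mathcal V})$, Young's inequality gives $\mathcal{LV}\le-\gamma\mathcal V+Ce_N$. Given the initial state, the process is bounded on bounded time intervals, so Dynkin's formula proves the first assertion. For the mean-field system, Lemma 2 and Theorem 2 give the same calculation with $e_N=0$. $\square$

**5. A delayed window under nearly constant loss.** From now on $p_*$ is as in Theorem 1. Put $\pi_*=\pi_{p_*}$ and $m_*=m(\pi_*)$, so that $m_*\sum_c\kappa_c/T_c=1$.

5.1. *Constant loss.* Let $0\le\varepsilon\le1/4$ and $p_*/2\le p\le2p_*$. Consider a window $w(u)$ which grows at unit speed and is halved with intensity $pw(u-\varepsilon)$. The segments $\mathbf w_u=(w(u+s))_{-\varepsilon\le s\le0}$ form a Markov process, with semigroup $P_u$. For a segment $\omega$, let $\|\omega\|$ be its supremum, and put

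$$g_1(\omega)=\omega(0),\qquad g_2(\omega)=\omega(0)\omega(-\varepsilon).$$

LEMMA 4. (i) *There is an invariant law $\nu_{\varepsilon,p}$, and $\|P_u(\omega,\cdot)-\nu_{\varepsilon,p}\|_{TV}\le Ce^{-\gamma u}$ uniformly in $\omega,\varepsilon,p$. Moreover,*

$$|P_ug_j(\omega)-\nu_{\varepsilon,p}(g_j)|\le Ce^{-\gamma u}(1+\|\omega\|)^2.$$

(ii) *Let $\|\omega\|\le M$ and $\varepsilon'\in\{0,\varepsilon\}$. The processes with parameters $(\varepsilon,p)$ and $(\varepsilon',p')$ started from $\omega$ can be coupled to agree on $[0,u]$, except with probability at most $C_{M,u}(|\varepsilon-\varepsilon'|+|p-p'|)$.*

(iii) *$\nu_{\varepsilon,p}(g_2)=2/p$. The mean $\nu_{\varepsilon,p}(g_1)$ is continuous in $p$ and tends to $\alpha/\sqrt p$ as $\varepsilon\to0$.*

PROOF. (i) For $u\ge\varepsilon$ we have $w(u-\varepsilon)\ge w(u)-\varepsilon$. Hence $y=Ew^j$, $j\ge1$, satisfies

$$\dot y\le E\big[jw^{j-1}-\tfrac p2w^j(w-\varepsilon)\big]\le C-\gamma y^{1+1/j}.\tag{5.1}$$

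So all moments of $w(1/2)$, and therefore of $\|\mathbf w_1\|$, are bounded independently of $\omega$. Choose $M$ such that $P(\|\mathbf w_1\|\le M)\ge1/2$.

Restart from such a segment, with endpoint $x\le M$. Consider the event that in the next $M+4$ time units there is exactly one halving, at a time $s\in[1,M+3]$. On this event, $s$ has a density bounded below. The final segment has slope one and endpoint $x/2+M+4-s/2$. These endpoints cover $[M+5/2,M+7/2]$ for every $x\le M$. This is Doeblin's condition, and it gives the first estimate. The second follows because $P_1g_j$ is bounded.

(ii) Use the same Poisson measure for both processes. While they agree, they separate at rate $|pw(v-\varepsilon)-p'w(v-\varepsilon')|$. On $[0,u]$ the path is bounded by $M+u$ and has variation at most $M+2u$. Integrating the rate gives the bound.

(iii) The first claim is the stationarity of the mean. The others follow from (i) and (ii). $\square$

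5.2. *Linear response.* In the rest of the paper we consider sequences of systems indexed by $n$, and usually suppress the index. Constants do not depend on $n$. "Eventually" means for all large $n$ and all times beyond a threshold depending on $n$. For a function $X$ of time and $\delta=\delta_n>0$, we write

$$X=o(\delta)\quad\text{if}\quad\lim_{n\to\infty}\delta^{-1}\limsup_{t\to\infty}|X(t)|=0.$$

Null sets of times are ignored. Let $\Delta g(\omega)$ be the change in $g(\omega)$ when the endpoint $\omega(0)$ is halved. With $P^*$ the semigroup for $(\varepsilon,p)=(0,p_*)$, define

$$k_j(s)=\int x\,\Delta P_s^*g_j(x)\,\pi_*(dx),\qquad s\ge0,\quad j=1,2.$$

These functions are continuous, and they decay exponentially by Lemma 4.

LEMMA 5. *Let $\varepsilon\to0$ and $p\to p_*$. Let $w$ grow at unit speed and be halved with intensity*

$$\rho(v)=(p+e(v))\,w(v-\varepsilon)+r(v),$$

*where $e$ is deterministic and $|e|\le C\delta$. Suppose that $E\|\mathbf w_v\|^4\le C$ eventually, and that*

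$$E\big[|r(v)|(1+\|\mathbf w_v\|)^2\big]=o(\delta),\qquad\mathcal W(\operatorname{law}w(v),\pi_*)+E|w(v-\varepsilon)-w(v)|=o(1).$$

*Then $Eg_j(\mathbf w_u)-\nu_{\varepsilon,p}(g_j)=\int_0^uk_j(s)e(u-s)\,ds+o(\delta)$.*

PROOF. By the first-jump decomposition, $v\mapsto P_{u-v}g(\mathbf w_v)$ has derivative $-pw(v-\varepsilon)\Delta P_{u-v}g(\mathbf w_v)$ between halvings. Therefore

$$Eg(\mathbf w_u)-EP_{u-u_0}g(\mathbf w_{u_0})=\int_{u_0}^uE\big[(\rho(v)-pw(v-\varepsilon))\,\Delta P_{u-v}g(\mathbf w_v)\big]dv.\tag{5.2}$$

Take $g=g_j$. By Lemma 4(i), the second term on the left tends to $\nu_{\varepsilon,p}(g_j)$ as $u\to\infty$, and $r$ contributes $o(\delta)$. With $s=u-v$, the coefficient of $e(v)$ is $E[w(v-\varepsilon)\Delta P_sg_j(\mathbf w_v)]$, which is bounded by $Ce^{-\gamma s}$.

Fix $s>0$. Then $P_sg_j(\omega)-P_s^*g_j(\omega(0))\to0$ uniformly for bounded $\|\omega\|$. This follows from Lemma 4(ii), since a halving in $[s-\varepsilon,s]$ has probability $O(\varepsilon)$. The function $P_s^*g_j$ is continuous, because processes started at nearby points have the same halving times on $[0,s]$ with high probability. By the hypotheses and uniform integrability, the coefficient is therefore $k_j(s)+o(1)$. Dominated convergence in $s$ completes the proof. $\square$

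LEMMA 6. *For every real $\xi$, $\int_0^\infty k_1(s)\cos(\xi s)\,ds<0$.*

PROOF. Start from $\pi_*$, with $\varepsilon=0$ and $\rho(v)=p_*(1+\delta\cos\xi v)w(v)$, and let $\delta\to0$. The moments are bounded as in (5.1). Write $m=Ew$, and let $V$ be relative to $\pi_*$. Lemma 2 and Theorem 2 give

$$\dot V\le-\delta\cos(\xi v)(m-m_*)-\gamma V.$$

Since $|m-m_*|\le\sqrt{2V}$, we have $V\le C\delta^2$, and Lemma 5 applies. Let $\langle\cdot\rangle$ denote the upper long-run time average. Averaging the inequality gives

$$\gamma\langle V\rangle\le-\delta^2p_*\langle\cos^2\xi v\rangle\int_0^\infty k_1(s)\cos(\xi s)\,ds+o(\delta^2).$$

If the integral were nonnegative, then $\langle V\rangle=o(\delta^2)$. Both $|m-m_*|$ and $|Ew^2-2/p_*|$ are at most $C\sqrt V$, so their averages would be $o(\delta)$. Now multiply

$$\dot m=1-\tfrac12p_*(1+\delta\cos\xi v)Ew^2$$

by $\cos\xi v$ and average, integrating by parts on the left. This gives $\delta\langle\cos^2\xi v\rangle=o(\delta)$, which is false. $\square$

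**6. Convergence of the delayed system.** In this section we prove Theorem 1.

6.1. *Scaling and the target queue.* Put $\varepsilon=1/L$, $b=q_{\max}$ and $\beta=\varepsilon b$. Let

$$w_c=\varepsilon W_c,\quad q=Q/b,\quad p=K/\varepsilon^2,\quad m_c=Ew_c,\quad n_c=E[w_c\hat w_c],\quad f(q)=H\frac{(q-\theta)^+}{1-\theta}.$$

Then $R_c=T_c+\beta\hat q_c$ and $p\ge f(q)$, with equality when $q<1$. The window $w_c$ grows at speed $\varepsilon/R_c$ and is halved with intensity $\varepsilon\hat p_c\hat w_c/\hat R_c$. After the first round trip,

$$\hat w_c\ge w_c-C\varepsilon,\qquad\dot m_c=\varepsilon\Big(\frac1{R_c}-\frac{\hat p_cn_c}{2\hat R_c}\Big)\le C\varepsilon.\tag{6.1}$$

*The equilibrium.* Since $p_*<2\sum_c\kappa_c/T_c^2<H$, there is $q_*\in(\theta,1)$ with $f(q_*)=p_*$. If $q$ is constant, then $w_c$, in the clock $u=\varepsilon t/R_c$, is the process of Section 5.1. We thus obtain an equilibrium from any solution of

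$$(1-\varepsilon^2f(q))\,\nu_{\varepsilon,f(q)}(g_1)\sum_c\frac{\kappa_c}{T_c+\beta q}=1.\tag{6.2}$$

Near $q_*$, the left-hand side is continuous and tends to $\sqrt{p_*/f(q)}$ as $\varepsilon,\beta\to0$. So (6.2) has a root $q_e$ nearest to $q_*$, and $q_e\to q_*$. Put $Q_e=bq_e$, $p_e=f(q_e)$ and $m_e=\nu_{\varepsilon,p_e}(g_1)$. Let $M_e$ be the law of $L\omega(0)$ under $\nu_{\varepsilon,p_e}$.

Only the convergence remains to be proved. If no suitable $b_0,\beta_0$ exist, there is a sequence of systems with $b\to\infty$ and $\beta\to0$, each with a solution which does not converge to this equilibrium. We fix such a sequence and pass to subsequences freely.

*The target.* For $t>0$, define $z(t)>-\min_cT_c/\beta$ by

$$\sum_cs_c=1,\qquad s_c(t):=(1-\varepsilon^2p_e)\frac{\kappa_cm_c(t)}{T_c+\beta z(t)}.\tag{6.3}$$

This is the queue which would balance the link at the current mean windows. Let $[z]$ be the point of $[0,1]$ nearest to $z$. Equation (2.3) says that $\dot q=\Phi$, reflected in $[0,1]$, where

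$$\Phi=\sum_cs_c\frac{z-\hat q_c}{R_c}+\frac\varepsilon b\,(p_e-f(q))\sum_c\frac{\kappa_cm_c}{R_c}.\tag{6.4}$$

Reflection means that $\Phi$ is replaced by $\Phi^+$ at $0$ and by $-\Phi^-$ at $1$. By continuity of the Skorohod map, such equations are preserved under locally uniform limits of $q$ and $\int\Phi$.

The last sum in (6.4) is at most $C(1+\beta|z|)$. Hence, for large $n$,

$$\Phi\ge\gamma\ \text{ if }z\ge2,\qquad\Phi\le-\gamma\ \text{ if }z\le-1.\tag{6.5}$$

Differentiating (6.3) gives

$$b\dot z\sum_c\frac{\kappa_cm_c}{(T_c+\beta z)^2}=\sum_c\frac{\kappa_c}{T_c+\beta z}\Big(\frac1{R_c}-\frac{\hat p_cn_c}{2\hat R_c}\Big).\tag{6.6}$$

Fix $H'$ strictly between $2\sum_c\kappa_c/T_c^2$ and $H$. For large $n$,

$$b\dot z\le C\quad\text{if }z\ge-2,\tag{6.7}$$

$$b\dot z\le-\gamma\quad\text{if }z\ge0\text{ and }\hat p_c\ge H'\text{ for all }c.\tag{6.8}$$

The first bound follows directly from (6.3) and (6.6). For the second, use $n_c\ge m_c^2-C\varepsilon m_c$. By (6.3) and Jensen's inequality, $\sum_c\kappa_cm_c^2/(T_c+\beta z)^2\ge1$. The right-hand side of (6.6) is therefore at most $\sum_c\kappa_c/T_c^2-H'/2+C(\beta+\varepsilon)$.

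We also need a lemma on the queue alone. It is a reflected version of a classical stability criterion for scalar delay equations (see [10]).

LEMMA 7. *Let $(s_c)$ be a constant probability vector, let $\zeta\in\mathbb R$, and let $I$ be $[0,1]$ or $\mathbb R$. Suppose $y$ is bounded on $(-\infty,0]$ and solves*

$$\dot y(t)=\phi(t):=\sum_c\frac{s_c}{T_c}\big(\zeta-y(t-T_c)\big),\quad\text{reflected in }I.\tag{6.9}$$

*Then $y$ is identically the point of $I$ nearest to $\zeta$.*

PROOF. If $\zeta\notin I$, then $\phi$ has a fixed sign and is bounded away from zero, and the claim is clear.

Otherwise translate so that $\zeta=0$, and suppose $A=\sup|y|>0$. Taking a limit of time shifts, and changing signs if necessary, we may assume $y(0)=A$. Then $\phi(0)\ge0$, since otherwise $y$ would exceed $A$ just before time $0$. With $a=\sum_cs_c/T_c$, we have $|\dot y|\le aA$, so

$$0\le\phi(0)=-aA+\sum_c\frac{s_c}{T_c}\int_{-T_c}^0\dot y\le0.$$

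Equality forces $\dot y=\phi=aA$ on an interval ending at $0$. As $\phi$ is continuous, this contradicts $\phi(0)=0$. $\square$

6.2. *A priori bounds.* Let $\bar T=1+\max_cT_c$.

LEMMA 8. *Eventually $z\le3$. For each $j$, eventually $Ew_c^j\le C_j$.*

PROOF. If $z(t)\ge3$ at a large time $t$, then $z\ge2$ on $[t-b/C,t]$ by (6.7). By (6.5), $q=1$ on $[t-\bar T,t]$, and (6.8) gives $b\dot z(t)\le-\gamma$. So eventually $z\le3$, and $m_c\le C$ by (6.3).

We continue by induction on $j\ge2$. Choose a constant $A$ which eventually exceeds $1+jEw_c^{j-1}$. Then $y=E[w_c^j-Aw_c]$ satisfies

$$\frac{\dot y}\varepsilon\le-\frac1{R_c}-\frac{\hat p_c}{\hat R_c}E\big[\hat w_c(\tfrac12w_c^j-C)\big].$$

The expectation is at least $\frac12E[(w_c-C\varepsilon)w_c^j]-C$. This is nonnegative once $y$ exceeds a fixed constant, because $y\le Ew_c^j$. Hence $y$ is eventually bounded by that constant. $\square$

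6.3. *The queue follows its target.*

LEMMA 9. *We have $\sup_{0\le s\le\bar T}|q(t-s)-[z(t)]|=o(1)$. Eventually $q<1$, so that $p=f(q)\le H$.*

PROOF. Consider times $t_n$ so large that all the eventual bounds in use hold from $t_n-n$ onward. Suppose first that $z(t_n)\ge-1$.

By (6.7) and Lemma 8, $-2\le z(t_n+\cdot)\le3$ on any compact subset of $(-\infty,0]$, for large $n$. By (6.7) and Helly's theorem, along a subsequence $z(t_n+\cdot)$ converges pointwise to a bounded nonincreasing function $\zeta$.

On these compact sets, $\sum_c\kappa_cm_c/T_c\to1$, while $\dot m_c\le C\varepsilon$ for each $c$. Hence the oscillation of each $m_c$ tends to zero, and we may assume that the $s_c$ converge to constants. By (6.4), a further subsequence of $q(t_n+\cdot)$ converges locally uniformly to a solution $y$ of (6.9), with $I=[0,1]$ and with $\zeta(t)$ in place of $\zeta$.

*The target stays below $1$.* Let $\bar z_n=\limsup_{t\to\infty}z(t)$, and suppose $\bar z_n\to\bar z\ge1$ along a subsequence. There are arbitrarily large times $t_n$ with

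$$z(t_n)\ge\bar z_n-1/n,\qquad b\dot z(t_n)\ge-1/n,$$

since otherwise $z$ would end up below $\bar z_n-1/n$. For such times, taken large enough, $\zeta\equiv\bar z$. Then $y\equiv1$ by Lemma 7. Hence $\hat p_c(t_n)\ge H'$ for large $n$, contradicting (6.8). So there is a constant $\zeta_0<1$ such that eventually $z\le\zeta_0$.

*Overflow stops.* Return to general $t_n$ with $z(t_n)\ge-1$, and let $\zeta_-=\zeta(-\infty)\le\zeta_0$. Lemma 7, applied to limits of shifts of $y$, shows that $y(t)\to[\zeta_-]<1$ as $t\to-\infty$.

Suppose $y$ first reaches $1$ at $t'\le0$. On compact subsets of $(-\infty,t')$ there is no overflow for large $n$. There $\hat p_c\le H$, and $|\dot z|\le C/b$ by (6.6) and Lemma 8. So $\zeta$ is constant on $(-\infty,t')$, and Lemma 7 gives $y(t')=[\zeta_-]<1$, a contradiction.

Thus $y<1$ on $(-\infty,0]$. The same argument now shows that $\zeta$ is constant up to time $0$ and that $y\equiv[\zeta(0)]$. This is the required estimate at $t_n$.

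*The case $z(t_n)<-1$.* By (6.5), there is a constant $A$ such that $q=0$ on $[t_n-\bar T,t_n]$ if $z<-1$ throughout $[t_n-A,t_n]$. Otherwise, apply the previous case at the last time $t_n'\in[t_n-A,t_n]$ with $z(t_n')=-1$. Then $q\to0$ uniformly on $[t_n'-\bar T,t_n']$, and $q$ is nonincreasing on $[t_n',t_n]$.

This proves the first assertion. The second follows from $z\le\zeta_0$. $\square$

We record a consequence. The variable $\xi=w_c(t-2\bar T)+C\varepsilon$ bounds $w_c$ on $[t-2\bar T,t]$, and eventually the halving intensity on $[t-\bar T,t]$ is at most $C\varepsilon\xi$. Conditioning at time $t-2\bar T$ and using Lemma 8, we get

$$E\big[|w_c(s)-w_c(s')|(1+\xi)^2\big]\le C\varepsilon|s-s'|,\qquad s,s'\in[t-\bar T,t].\tag{6.10}$$

6.4. *Approach to the equilibrium.* Let $\mu_c$ be the law of $w_c$, and let $V_c=\frac12\mathcal W^2(\mu_c,\pi_*)$.

LEMMA 10. *We have $V_c=o(1)$, $z-q_*=o(1)$ and $q-q_*=o(1)$.*

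PROOF. By (6.10), $E|\hat w_c-w_c|^2\le C\varepsilon$. By (3.3) and Lemma 8, $E|\varphi(w_c/2)-\varphi(w_c)|^2\le C$. We may therefore replace $\hat w_c$ by $w_c$ in Lemma 2, with an error $o(1)$. By Lemma 9 we may also replace $\hat p_c$ by $\bar p:=f([z])$. Theorem 2 then gives

$$\frac{\dot V_c}\varepsilon=\frac{m_c-m_*+\bar pB_{p_*}(\mu_c)}{T_c}+o(1)\le\Big(1-\frac{\bar p}{p_*}\Big)\frac{m_c-m_*}{T_c}-\gamma\bar pV_c+o(1).$$

With $V=\sum_c\kappa_cV_c$ and $Z=\sum_c\kappa_cm_c/T_c$, this becomes

$$\dot V/\varepsilon\le(1-\bar p/p_*)(Z-1)-\gamma\bar pV+o(1).$$

If $0\le z\le3$, then $|Z-1|\le C\beta$ by (6.3). If $z<0$, then $\bar p=0$ and $Z-1\le C\varepsilon^2$. In both cases,

$$\dot V/\varepsilon\le-\gamma\bar pV+o(1).$$

By (6.1), eventually $\dot m_c/\varepsilon\ge\gamma-C\bar p$. As $m_c$ is bounded,

$$\varepsilon\int_s^t\bar p\ge\gamma\varepsilon(t-s)-C.$$

Gronwall's inequality now yields $V=o(1)$.

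It follows that $m_c=m_*+o(1)$ and $n_c=2/p_*+o(1)$, and then $\beta z=o(1)$ by (6.3). Equation (6.6) reduces to

$$bm_*\dot z=1-f([z])/p_*+o(1).$$

The function $1-f([z])/p_*$ is nonincreasing and vanishes only at $q_*$. Hence $z-q_*=o(1)$, and Lemma 9 gives the claim for $q$. $\square$

6.5. *Exact convergence.* Define

$$\delta=\delta_n=\limsup_{t\to\infty}\big(|q-q_e|+|z-q_e|\big).$$

By Lemma 10, $\delta\to0$. In the clock $v=\varepsilon\int_0^tds/R_c(s)$, the window $w_c$ has unit speed and halving intensity

$$\rho(v)=\hat p_c\,\frac{R_c}{\hat R_c}\,w_c(v-\varepsilon'),\qquad\varepsilon'=\varepsilon\int_{t-R_c(t)}^t\frac{ds}{R_c(s)}.\tag{6.11}$$

Suppose $\delta=0$ for some large $n$. Then $E|\rho(v)-p_ew_c(v-\varepsilon)|\to0$ as $v\to\infty$, by (6.10). Formula (5.2) with $|g|\le1$, together with Lemma 4(i), gives convergence in total variation to $\nu_{\varepsilon,p_e}$. Our solutions were chosen not to converge, so $\delta>0$. We shall reach the contradiction $\delta=o(\delta)$.

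*Estimate for the windows.* Eventually $q\in(\theta,1)$ and $R_c=T_c+\beta q_e+O(\beta\delta)$. Also $|\dot q|\le C\delta$ by (6.4). Therefore

$$\hat p_c=p(t-T_c)+O(\beta\delta),\qquad R_c/\hat R_c=1+O(\beta\delta),\qquad\varepsilon'=\varepsilon(1+O(\beta\delta)).$$

By (6.10), (6.11) and Lemma 10, Lemma 5 applies with loss parameter $p_e$ and with $e(v)=p(t-T_c)-p_e$ at large times.

We express its conclusion in the common clock $\tau=\varepsilon t$. Let $\tilde e(\tau)=p(\tau/\varepsilon)-p_e$ at large times and $0$ before, so that $|\tilde e|\le C\delta$. Let $k_{j,c}(s)=k_j(s/T_c)/T_c$ for $s\ge0$, and $0$ for $s<0$.

We have $dv/d\tau=(1+O(\beta))/T_c$, and the lag $T_c$ is $\varepsilon T_c$ in the new clock. Since $k_j$ is continuous and decays exponentially, both corrections change the kernel by $o(1)$ in $L^1$. Using (6.10) to compare $n_c$ with $Eg_2$, we obtain

$$m_c-m_e=k_{1,c}*\tilde e+o(\delta),\qquad n_c-2/p_e=k_{2,c}*\tilde e+o(\delta).\tag{6.12}$$

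Subtracting (6.2) from (6.3) gives $\sum_c\kappa_c(m_c-m_e)/T_c=O(\beta\delta)$. Hence

$$k*\tilde e=o(\delta),\qquad\text{where }k=\sum_c\kappa_ck_{1,c}/T_c.$$

By Lemma 6, the Fourier transform of $k$ has negative real part everywhere. Wiener's theorem ([16], Chapter 9) states that the translates of an integrable function whose Fourier transform has no zero span a dense subspace of $L^1(\mathbb R)$.

Given $\eta>0$, approximate $k_{2,c}$ within $\eta$ in $L^1$ by a finite linear combination of translates of $k$. This combination does not depend on $n$, so $|k_{2,c}*\tilde e|\le C\eta\delta+o(\delta)$. As $\eta$ is arbitrary, (6.12) gives

$$n_c=2/p_e+o(\delta).$$

*Estimate for the queue.* Substitute this in (6.6). Since $f$ is affine with positive slope near $q_*$, there are constants $\gamma_c>0$ such that

$$b\dot z=-\sum_c\gamma_c(\hat q_c-q_e)+o(\delta).\tag{6.13}$$

In particular, $\dot z=o(\delta)$. Take any sufficiently large times $t_n$. Along a subsequence, $(z(t_n+\cdot)-q_e)/\delta$ converges locally uniformly to a constant $\zeta$. The functions $(q(t_n+\cdot)-q_e)/\delta$ are uniformly bounded and uniformly Lipschitz. By (6.4), their limit points solve (6.9) with $I=\mathbb R$ and $s_c=\kappa_cm_*/T_c$. By Lemma 7 they equal $\zeta$. Consequently,

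$$q-z=o(\delta),\qquad\hat q_c-z=o(\delta).$$

Equation (6.13) becomes

$$b\dot z=-\Big(\sum_c\gamma_c\Big)(z-q_e)+o(\delta).$$

This gives $z-q_e=o(\delta)$, and then $q-q_e=o(\delta)$. By the definition of $\delta$, we have $\delta=o(\delta)$. This contradiction proves Theorem 1. $\square$

## REFERENCES

[1] ALFONSI, A., CORBETTA, J. and JOURDAIN, B. (2018). Evolution of the Wasserstein distance between the marginals of two Markov processes. *Bernoulli* **24**. arXiv:1606.02994.

[2] BACCELLI, F., MCDONALD, D. R. and REYNIER, J. (2002). A mean-field model for multiple TCP connections through a buffer implementing RED. *Performance Evaluation* **49** 77–97.

[3] BARDET, J.-B., CHRISTEN, A., GUILLIN, A., MALRIEU, F. and ZITT, P.-A. (2013). Total variation estimates for the TCP process. *Electron. J. Probab.* **18**. arXiv:1112.6298.

[4] BOLLEY, F., GENTIL, I. and GUILLIN, A. (2012). Convergence to equilibrium in Wasserstein distance for Fokker–Planck equations. *J. Funct. Anal.* **263** 2430–2457.

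[5] DUMAS, V., GUILLEMIN, F. and ROBERT, P. (2002). A Markovian analysis of additive-increase multiplicative-decrease algorithms. *Adv. in Appl. Probab.* **34** 85–111.

[6] GRAHAM, C. and ROBERT, P. (2009). Interacting multi-class transmissions in large stochastic networks. *Ann. Appl. Probab.* **19**. arXiv:0810.0347.

[7] GRAHAM, C., ROBERT, P. and VERLOOP, M. (2009). Stability properties of networks with interacting TCP flows. In *Proceedings of NET-COOP 2009*. arXiv:0906.2615.

[8] HOLLOT, C. V., MISRA, V., TOWSLEY, D. and GONG, W. B. (2002). Analysis and design of controllers for AQM routers supporting TCP flows. *IEEE Trans. Automat. Control* **47** 945–959.

[9] KELLY, F. P., MAULLOO, A. K. and TAN, D. K. H. (1998). Rate control for communication networks: Shadow prices, proportional fairness and stability. *J. Oper. Res. Soc.* **49** 237–252.

[10] KRISZTIN, T. (1991). On stability properties for one-dimensional functional differential equations. *Funkcial. Ekvac.* **34** 241–256.

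[11] LOW, S. H., PAGANINI, F., WANG, J. and DOYLE, J. C. (2003). Linear stability of TCP/RED and a scalable control. *Computer Networks* **43** 633–647.

[12] MCDONALD, D. R. and REYNIER, J. (2006). Mean field convergence of a model of multiple TCP connections through a buffer implementing RED. *Ann. Appl. Probab.* **16** 244–294.

[13] MONMARCHÉ, P. (2018). Elementary coupling approach for non-linear perturbation of Markov processes with mean-field jump mechanisms and related problems. arXiv:1809.10953.

[14] PEET, M. and LALL, S. (2007). Global stability analysis of a nonlinear model of Internet congestion control with delay. *IEEE Trans. Automat. Control* **52** 553–559.

[15] REYNIER, J. (2006). A simple stability condition for RED using TCP mean-field modeling. arXiv:cs/0609014.

[16] RUDIN, W. (1991). *Functional Analysis*, 2nd ed. McGraw-Hill, New York.

[17] WEN, J. T. and ARCAK, M. (2004). A unifying passivity framework for network flow control. *IEEE Trans. Automat. Control* **49** 162–174.
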